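\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem*{hpD}{Assumption D}
\newtheorem*{hpG}{Assumption G}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{df}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal rates for projection-based nonparametric testing with functional covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We determine how far projections remove the curse of dimensionality when testing the effect of a random curve $X$ on a scalar response. Let the covariance eigenvalues of $X$ decrease like $j^{-a}$. Against alternatives $g(\langle X,\gamma\rangle)$, with unknown direction and unknown link of smoothness $s\ge1/4$, the minimax separation rate is exactly $n^{-1/(2+\nu)}$, where $\nu=\max\{2/(as),\,(a+2)/(2as),\,1/a\}$. One test attains this rate without knowing $a$, $s$ or the law of $X$, which need not be Gaussian. Its level is guaranteed for every sample size under a bound on the conditional variance. For Gaussian curves we also find the cost of the search: over a wide range of $N$, the best rate available from $N$ directions examined separately is $(\ln n)^{-s/2}(\ln N)^{-as/2}$. Finally, $n$ random directions attain the minimax rate $(\ln n)^{-s(a+1)/2}$ against all H\"older functionals of order $s\le1$. Thus projections give polynomial rates against index alternatives, but with polynomially many separately examined directions the index structure brings no gain in rate.

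\bigskip
\noindent Keywords: functional data, minimax testing, random projections, single-index model

\bigskip
\noindent MSC2020: Primary 62G10, 62R10; Secondary 62C20.}
\end{abstract}

\section{Introduction}

Let $(U_1,X_1),\dots,(U_n,X_n)$ be independent observations of a pair $(U,X)$, with $U$ scalar and $X$ a random curve in $L^2[0,1]$. Write $\delta(X)=\E(U\mid X)$. We study tests of
\begin{equation}\label{H0}
H_0:\ \delta(X)=0\quad\text{almost surely},
\end{equation}
when neither the law of $X$ nor the conditional law of $U$ is known. The question is how small $\|\delta\|_2=\{\E\delta^2(X)\}^{1/2}$ can be if a nonparametric departure is still to be detected.

Tests that smooth in the function space, such as that of Delsol, Ferraty and Vieu (2011), depend on small ball probabilities. Building on Bierens (1990) and Lavergne and Patilea (2008), Patilea, S\'anchez-Sellero and Saumard (2012) proposed to smooth along a single projection $\langle X,\gamma\rangle$ and to search for a revealing direction $\gamma$. For each fixed $\delta$, their test detects $r_n\delta$ at nearly the rate of a univariate kernel test. Later proposals include Garc\'ia-Portugu\'es et al.\ (2014), Patilea and S\'anchez-Sellero (2020), Lee, Zhang and Shao (2020), Shi et al.\ (2022), and Cuesta-Albertos et al.\ (2019), who draw a few directions at random. To our knowledge, the power results for these tests keep the shape of the departure fixed as $n$ grows. The difficulty of finding a good direction is then hidden in a constant that depends on $\delta$. Such results do not settle whether projections overcome the curse of dimensionality.

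Uniform results exist for neighboring problems. With a scalar covariate and smoothness $s$, the minimax separation rate is $n^{-2s/(4s+1)}$; see Ingster and Suslina (2003). Hilgert, Mas and Verzelen (2013) obtained the rates for a functional covariate when the alternative is linear. Ingster and Sapatinas (2009) treat Fourier ellipsoids, and Sang, Lin and Zhu (2026) treat source conditions for a kernel operator with polynomially decreasing eigenvalues. For estimation, logarithmic rates under H\"older conditions are studied by Mas (2012), Meister (2016) and Adcock, Maier and Parhi (2025), and Liu (2026) finds the sharp integrated rate for Lipschitz maps under a known Gaussian or uniform product law. Chen, Hall and M\"uller (2011) showed that index models can be estimated at polynomial rates. None of these works gives the testing rate when both the link and the functional direction are unknown.

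Our main result is that rate. Suppose that the covariance eigenvalues are of order $j^{-a}$, $a>1$, and that $\delta(X)=g(\langle X,\gamma\rangle)$, where $g$ has smoothness $s\ge1/4$ and $\gamma$ is an arbitrary unit vector. The minimax separation rate is
\begin{equation}\label{rate}
\rho_n=\begin{cases}
n^{-as/(2as+2)}, & a\le2,\ \ s\le2,\\
n^{-2as/(4as+a+2)}, & a\ge2,\ \ s\le1+a/2,\\
n^{-a/(2a+1)}, & s\ge\max(2,\,1+a/2).
\end{cases}
\end{equation}
There is no logarithmic factor, even when $a$ and $s$ are unknown. The rate is always polynomial and always polynomially slower than the univariate one. For $s\le1$ it is attained for every centered $X$ with a finite fourth moment and this eigenvalue decay.

We then ask how many directions are needed. For Gaussian $X$, the best rate that $N$ separately examined directions can deliver is $(\ln n)^{-s/2}(\ln N)^{-as/2}$. When $N$ is a power of $n$ and $s\le1$, this equals the minimax rate against \emph{all} H\"older functionals, which our test also attains. For instance, let $X$ be a Brownian motion and $g$ be Lipschitz. The rate is $n^{-2/5}$ if the direction is known, $n^{-1/3}$ if it is unknown, and $(\ln n)^{-3/2}$ if polynomially many directions are tried.

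Section \ref{sec2} gives quantitative forms of the dimension reduction principle. Section \ref{sec3} defines the test and establishes its level, power and optimality. Section \ref{sec4} treats a limited number of directions and general H\"older alternatives. All proofs are in the appendix. The paper is theoretical, and $U$ is observed throughout; residuals of a fitted model are not considered.

\section{Quantitative dimension reduction}\label{sec2}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of a Hilbert space, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Let $\theta_1\ge\theta_2\ge\cdots$ and $\phi_1,\phi_2,\dots$ be the eigenvalues and eigenfunctions of the covariance operator of $X$. Let $\mathcal L$ be the closure in mean square of $\{\langle X,\gamma\rangle:\gamma\in L^2[0,1]\}$.

For $s>0$ put $\ell=\lceil s\rceil-1$. Let $\mathcal G_s$ be the set of functions $g$ on $\R$ with $|g^{(k)}|\le1$ for $0\le k\le\ell$ and $|g^{(\ell)}(t)-g^{(\ell)}(t')|\le|t-t'|^{s-\ell}$. The two classes of alternatives are
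\begin{align*}
\mathcal I_s&=\{x\mapsto g(\langle x,\gamma\rangle):\ g\in\mathcal G_s,\ \|\gamma\|=1\}, && s>0,\\
\mathcal H_s&=\{\delta:\ |\delta|\le1,\ |\delta(x)-\delta(y)|\le\|x-y\|^s\}, && 0<s\le1.
\end{align*}
Clearly $\mathcal I_s\subset\mathcal H_s$ for $s\le1$. Fix $a>1$ and $A\ge1$.

\begin{hpD}
\begin{enumerate}
\item[(a)] $\E(U^2\mid X)\le1$ almost surely.
\item[(b)] $\E X=0$, $\E\|X\|^4\le A$, and $\theta_j\le Aj^{-a}$ for all $j$.
\item[(c)] (Required only when $s>1$.) Every projection $Y=\langle X,\gamma\rangle$ with unit variance satisfies $\E e^{|Y|/A}\le2$. It has a density $f$ such that each $t\in\R$ is an endpoint of an interval of length $1/A$ on which $f\ge f(t)/A$.
\end{enumerate}
\end{hpD}

Any known bound can replace $1$ in (a), by rescaling $U$. Condition (c) holds for all centered log-concave laws. Indeed, standardized log-concave densities are unimodal, uniformly bounded, uniformly positive near zero, and have exponential tails. By Fatou's lemma, (c) implies
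\begin{equation}\label{mom}
\|W\|_q\le Cq\|W\|_2,\qquad W\in\mathcal L,\ q\ge2.
\end{equation}
Here and below, $c$ and $C$ are positive constants that may depend on $a$, $A$, $s$ and on the error probabilities in the statement at hand. The lower bounds and Section \ref{sec4} use the next condition, which implies D-(b,c) with a larger $A$.

\begin{hpG}
$X$ is centered Gaussian and $A^{-1}j^{-a}\le\theta_j\le Aj^{-a}$ for all $j$.
\end{hpG}

Our directions are white noises. Take any orthonormal basis $(e_j)$ and a sequence $\xi=(\xi_j)$ of independent $N(0,1)$ variables, independent of the data, and set
$$
\langle X,\xi\rangle=\sum_{j\ge1}\xi_j\langle X,e_j\rangle .
$$
The series converges almost surely. Under D-(b) it defines, for almost every $\xi$, an element of $\mathcal L$. The law of this Gaussian random element does not depend on the basis. We write $\E_\xi$ and $\PP_\xi$ for integration over $\xi$; the symbols $\E$ and $\|\cdot\|_q$ keep $\xi$ fixed. Define
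$$
\Delta(h)=\sum_{j\ge1}\ln(1+\theta_j/h^2).
$$
Comparison with an integral gives $\Delta(h)\le Ch^{-2/a}$ under D-(b).

\begin{lem}\label{lemA}
Assume D-(b). Let $Y=\langle X,\gamma\rangle$ with $\|\gamma\|=1$, and let $g\in\mathcal G_s$. Put $\sigma=\|Y\|_2$ and $r=\|g(Y)\|_2$, and suppose $r>0$.

(A) There is a constant $C_1\ge1$ with the following property. For $d\ge1$, let $V=d^{-1/2}\langle X,\xi\rangle$. With $\PP_\xi$-probability at least $e^{-C_1d}$,
\begin{equation}\label{good}
\|V-Y\|_2^2\le C_1d^{-a}\qquad\text{and}\qquad\E[Y(V-Y)]\ge0 .
\end{equation}

(B) Let $W\in\mathcal L$. If $s\le1$, then $\|g(Y+W)-g(Y)\|_2\le\|W\|_2^s$. If $s>1$, D-(c) holds, $\sigma>0$ and $\|W\|_2\le\min(\sigma,r^{1/s})$, then
$$
\|g(Y+W)-g(Y)\|_2\le Cr\,\frac{\|W\|_2}{\min(\sigma,r^{1/s})}.
$$

(C) Under Assumption G and (\ref{good}), $\E[g(Y)\mid V]=\widetilde g(V)$ for some $\widetilde g\in\mathcal G_s$, and
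$$
\|\widetilde g(V)\|_2^2\ge c\,r^{2+2\ell}\exp(-Cd^{-a}r^{-2/s}).
$$
\end{lem}

Parts (A) and (B) say how many directions must be drawn before one of them retains most of the signal. Part (C) measures what is left in a less accurate direction. The next lemma assumes no index structure.

\begin{lem}\label{lemB}
Let $X$ be any centered Gaussian element of $L^2[0,1]$, and let $\delta\in\mathcal H_s$ with $r=\|\delta\|_2>0$. For every $h>0$,
$$
\E_\xi\left|\E\big[\delta(X)e^{i\langle X,\xi\rangle/h}\big]\right|^2\ge\exp\left[-C\left\{\Delta(h)+h^2r^{-2/s}+\ln(2/r)\right\}\right],
$$
where $C$ depends only on $s$.
\end{lem}

Lemma 2.1 of Patilea, S\'anchez-Sellero and Saumard (2012) shows that a nonzero $\delta$ is visible in some projection. Lemma \ref{lemB} says by how much, uniformly over $\mathcal H_s$.

\section{Optimal testing of the effect of a functional covariate}\label{sec3}

\subsection{The test statistic}

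Take three disjoint blocks $I_1,I_2,I_3$ of $m=\lfloor n/3\rfloor$ observations, and put $\eta=n^{-1}\ln^7n$. Let $\Phi$ map $L^2[0,1]$ into a separable Hilbert space, and let $\widehat\lambda\ge\eta$ depend on the first block only. Define
$$
\widehat\Sigma=\frac1m\sum_{i\in I_1}\Phi(X_i)\otimes\Phi(X_i),\qquad
\widehat b=\frac1m\sum_{i\in I_2}U_i\Phi(X_i),\qquad
w_i=\big\langle\Phi(X_i),(\widehat\Sigma+\widehat\lambda)^{-1}\widehat b\big\rangle,
$$
and, with $0/0=0$,
\begin{equation}\label{stat}
T(\Phi,\widehat\lambda)=\frac{\sum_{i\in I_3}w_iU_i}{\big\{\sum_{i\in I_3}w_i^2(1+U_i^2)\big\}^{1/2}} .
\end{equation}
Thus two blocks fit a ridge regression, and the third checks whether the fit is correlated with $U$. Splitting of this kind is used by Kim and Ramdas (2024) and Lundborg et al.\ (2024), and ridge regularization by Hagrass, Sriperumbudur and Li (2024) and Sang, Lin and Zhu (2026).

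Along a projection we use piecewise polynomials, with pieces that widen in the tails. For $D\ge1$, let $\mathcal D_D$ be the set of dyadic intervals $I=[t_I,t_I+|I|)$ such that
$$
(1+\lfloor t_I\rfloor^2)/D\le|I|\le1 .
$$
There are at most $\sum_{j\in\mathbb Z}2D/(1+j^2)\le7D$ of them. For an integer $l\ge0$, let $\varphi_{D,l}(t)$ be the vector with coordinates
$$
\I\{t\in I\}\,\{(t-t_I)/|I|\}^k,\qquad I\in\mathcal D_D,\quad0\le k\le l .
$$
Draw independent white noises $\xi^{(1)},\xi^{(2)},\dots$, and set
$$
T_k=\max_{d,D,l}\left|T\Big(\varphi_{D,l}\big(d^{-1/2}\langle\,\cdot\,,\xi^{(k)}\rangle\big),\ \eta\Big)\right|,\qquad k\ge1 .
$$
The maximum is over powers of two $d,D\in[1,n]$ and integers $0\le l\le\log_2n$. It has $M_n\le(1+\log_2n)^3$ terms. For $\alpha\in(0,1)$, the test based on $N$ directions is
$$
\Psi_N=\I\Big\{\max_{1\le k\le N}(T_k^2-8x_k)\ge0\Big\},\qquad x_k=\ln\{4M_nk(k+1)/\alpha\}.
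$$
The penalty depends on the rank $k$ of a direction and not on $N$, so adding directions never lowers the power. Weighted multiple tests of this type were studied by Baraud, Huet and Laurent (2003).

For smooth links one more statistic is needed, to detect nearly linear departures. Let $\Phi_0(x)=(1,x)\I\{\|x\|\le\ln^2n\}$ and $T_0=T(\Phi_0,\widehat\lambda_0)$, where
$$
\widehat\lambda_0=\min\big\{\lambda\ge\eta:\ \tr[\widehat\Sigma(\widehat\Sigma+\lambda)^{-1}]\le n^2\lambda^2\big\}.
$$
The test $\Psi_N^+$ rejects when $\Psi_N=1$ or $T_0^2\ge8x_0$, with $x_0=\ln(4/\alpha)$. Neither test uses $a$, $A$, $s$ or the law of $X$.

\subsection{Behavior under the null hypothesis}

\begin{theor}\label{level}
Under $H_0$ and D-(a), the tests $\Psi_N$ and $\Psi_N^+$ reject with probability at most $\alpha$. This holds for every $n\ge3$, every $N$ and every law of $X$.
\end{theor}

No moment of $U$ beyond the second is needed, even when $N$ is exponentially large. The tests are conservative, and we have not optimized the constants.

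\subsection{Behavior under the alternatives}

Put $\bar s=\min(s,2)$ and
$$
\nu=\max\Big\{\frac2{as},\ \frac1{2s}+\frac1{as},\ \frac1a\Big\},\qquad\rho_n=n^{-1/(2+\nu)} .
$$
This is the sequence in (\ref{rate}). The next two theorems form the main result.

\begin{theor}\label{upper}
Let $s\ge1/4$ and $\eps\in(0,1)$. There are $K$ and $n_0$, depending only on $(a,A,s,\alpha,\eps)$, such that the following holds for $n\ge n_0$ and $\ln N\ge\rho_n^{-2/(a\bar s)}$. Under every law satisfying Assumption D with $\delta\in\mathcal I_s$ and $\|\delta\|_2\ge K\rho_n$, the test $\Psi_N^+$ rejects with probability at least $1-\eps$.
\end{theor}

The choice $N=\lceil e^n\rceil$ is allowed for all $a$ and $s$, so adaptation costs nothing in rate.

For $|\delta|\le1$, let $P_\delta$ be the law under which $U\in\{-1,1\}$ and $\E(U\mid X)=\delta(X)$. It satisfies D-(a), and $P_0$ satisfies $H_0$.

\begin{theor}\label{lower}
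Let Assumption G hold, and let $s>0$ and $\eps\in(0,1)$. There is $c>0$ such that, for large $n$, every test of level $\alpha$ under $P_0$ has power at most $\alpha+\eps$ under some $P_\delta$ with $\delta\in\mathcal I_s$ and $\|\delta\|_2\ge c\rho_n$. The test is allowed to know $s$ and the law of $X$.
\end{theor}

The exponent can be read as follows. A link of size $r$ may oscillate at scale $h=r^{1/s}$. It then has $D\asymp h^{-1}$ degrees of freedom, and there are about $e^x$ distinguishable directions, with $x\asymp h^{-2/a}$. Detection requires $nr^2$ to be of order $x+\sqrt{Dx}$, which gives the first two terms of $\nu$. The third term is the cost of linear alternatives, familiar from Hilgert, Mas and Verzelen (2013). The middle regime arises only because the link and the direction are unknown together. Brownian motion, with $a=2$, lies on the boundary between the first two regimes when $s\le2$.

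The test is also omnibus, and detects departures of fixed shape at nearly the parametric rate.

\begin{theor}\label{omni}
Fix a law of $X$ satisfying D-(b) and a function $\delta_0$ with $\|\delta_0\|_2>0$. Suppose that D-(a) holds and $\E(U\mid X)=r_n\delta_0(X)$. If $N\to\infty$ and $nr_n^2/\ln\ln n\to\infty$, the power of $\Psi_N$ tends to one.
\end{theor}

\section{Testing with a limited number of directions}\label{sec4}

\subsection{Index alternatives}

Theorem \ref{upper} uses very many directions. To see whether this is necessary, we consider all procedures of the following kind. Choose $V_1,\dots,V_N\in\mathcal L$ independently of the sample, possibly at random and with knowledge of the law of $X$. For each $k$, compute any statistic $F_k\ge0$ from the bivariate sample $(U_i,V_k(X_i))_{i\le n}$. Reject only if $\sum_kF_k\ge1$, and require $\sum_kF_k$ to have expectation at most $\alpha$ under $P_0$. We call this an \emph{$N$-direction test}. Indicators $F_k$ give every weighted Bonferroni combination of arbitrary univariate tests, including $\Psi_N$. Put
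$$
\rho_{n,N}=(\ln n)^{-s/2}(\ln N)^{-as/2}.
$$

\begin{theor}\label{trade}
Let Assumptions D-(a) and G hold, and let $s>0$ and $\eps\in(0,1)$. There are positive constants $\kappa,K,N_0,c$ such that the following holds for large $n$.
\begin{enumerate}
\item[(a)] If $N_0\le N\le\exp(n^\kappa)$, then $\Psi_N$ has power at least $1-\eps$ whenever $\delta\in\mathcal I_s$ and $\|\delta\|_2\ge K\rho_{n,N}$.
\item[(b)] For any $N\ge2$, every $N$-direction test has power at most $\alpha+\eps$ under some $P_\delta$ with $\delta\in\mathcal I_s$ and $\|\delta\|_2\ge c\rho_{n,N}$.
\end{enumerate}
\end{theor}

A fixed number of directions therefore gives $(\ln n)^{-s/2}$ at best. To reach $\rho_n$ one needs $\ln N\ge c\rho_n^{-2/(as)}(\ln n)^{-1/a}$. For $s\le2$, this matches the value of $\ln N$ in Theorem \ref{upper} up to the factor $(\ln n)^{1/a}$.

Part (b) is proved with periodic links. These are also the standard hard instances in computational learning theory; see Bruna et al.\ (2021) and Song, Zadik and Bruna (2021). Our bound needs no complexity assumption. It does not cover directions selected from the data or joint bootstrap calibration.

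\subsection{General H\"older alternatives}

\begin{theor}\label{holder}
Let Assumptions D-(a) and G hold, and let $0<s\le1$ and $\eps\in(0,1)$. Put $\bar\rho_n=(\ln n)^{-s(a+1)/2}$. There are $K,c>0$ such that the following holds for large $n$.
\begin{enumerate}
\item[(a)] If $N\ge n$, then $\Psi_N$ has power at least $1-\eps$ whenever $\delta\in\mathcal H_s$ and $\|\delta\|_2\ge K\bar\rho_n$.
\item[(b)] Every test of level $\alpha$ under $P_0$, of whatever form, has power at most $\alpha+\eps$ under some $P_\delta$ with $\delta\in\mathcal H_s$ and $\|\delta\|_2\ge c\bar\rho_n$.
\end{enumerate}
\end{theor}

Hence univariate smoothing along $n$ random directions is rate optimal over the whole H\"older class, although $\delta$ may depend on infinitely many projections. Since $\rho_{n,N}\asymp\bar\rho_n$ when $N$ is a power of $n$, the small class $\mathcal I_s$ is then as hard for $N$-direction tests as $\mathcal H_s$ is for arbitrary tests.

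\section{Appendix}

For Gaussian $X$, the scores $Z_j=\theta_j^{-1/2}\langle X,\phi_j\rangle$ are independent $N(0,1)$ variables. We write $H_k$ for the orthonormal Hermite polynomials. If $Z,Z'$ are jointly standard normal with correlation $\varrho$, then $\E[H_k(Z)\mid Z']=\varrho^kH_k(Z')$.

\subsection{Dimension reduction: proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lemA}]
(A). We use the classical shifted small ball argument; see Kuelbs and Li (1993). We may take $e_j=\phi_j$. Let $\gamma_j=\langle\gamma,\phi_j\rangle$ and $Q=\sum_j\theta_j\xi_j^2$. Then
$$
e^{-Cd}\le e^{-\Delta(d^{-a/2})/2}=\E_\xi e^{-d^aQ/2}\le\PP_\xi(d^aQ\le2Cd+2)+e^{-Cd-1}.
$$
By symmetry, the set $\mathcal A=\{\xi:\ Q/d\le(2C+2)d^{-a},\ \sum_j\theta_j\gamma_j\xi_j\ge0\}$ has probability at least $e^{-Cd}/4$. Since $V-Y=d^{-1/2}\langle X,\xi-\sqrt d\gamma\rangle$, property (\ref{good}) holds when $\xi-\sqrt d\gamma\in\mathcal A$ and $C_1\ge2C+2$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
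$$
\PP_\xi(\xi-\sqrt d\gamma\in\mathcal A)\ge e^{-d}\,\PP_\xi(\xi\in\mathcal A)^2 .
$$
This proves (A) for $C_1$ large enough.

(B). For $s\le1$, use the H\"older condition and Jensen's inequality. Let $s>1$, and put $h=r^{1/s}$, $\mu=\min(\sigma,h)$ and $p=2+1/s$. We first show that
\begin{equation}\label{GN}
\|g^{(k)}(Y)\|_p\le Cr\mu^{-k},\qquad1\le k\le\ell .
\end{equation}
Let $f$ be the density of $Y$ and $u_0=\sigma/A$. For $0<u\le u_0$ and $f(t)>0$, put
$$
B_u^2(t)=\frac{A}{uf(t)}\int_{t-u}^{t+u}g^2f .
$$
By Fubini's theorem, $\E B_u^2(Y)\le2Ar^2$. By D-(c), there is an interval of length $u$ with endpoint $t$ on which the average of $g^2$ is at most $B_u^2(t)$. On that interval, $g$ differs from its Taylor polynomial of degree $\ell$ at $t$ by at most $u^s$. Equivalence of norms on polynomials of degree at most $\ell$ gives
\begin{equation}\label{local}
|g^{(k)}(t)|\le C_2u^{-k}\{B_u(t)+u^s\},\qquad0\le k\le\ell .
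\end{equation}
By Markov's inequality, there is $t_0$ with $f(t_0)>0$, $|t_0|\le2\sigma$ and $B_{u_0}(t_0)\le Cr$. Apply (\ref{local}) there and expand $g^{(k)}$ around $t_0$. This yields $|g^{(k)}(t)|\le C\sigma^{-k}(r+\sigma^s)(1+|t|/\sigma)^s$ for all $t$. By (\ref{mom}),
\begin{equation}\label{allq}
\|g^{(k)}(Y)\|_q\le C_q\,\sigma^{-k}(r+\sigma^s)\qquad\text{for every }q<\infty .
\end{equation}
If $u_0\le h$, then $\sigma^s\le A^sr$ and (\ref{GN}) follows.

If $u_0>h$, let $G=|g^{(k)}(Y)/(2C_2)|^{1/(s-k)}$. By (\ref{local}),
$$
\PP(G>u)\le\PP\{B_u(Y)>u^s\}\le2A(h/u)^{2s},\qquad0<u\le u_0 .
$$
By (\ref{allq}), $\|G\|_q\le C_qu_0$ for every $q$. Put $b=p(s-k)$, so that $0<b<2s$. Integrating the tail bound gives $\E\min(G,u_0)^b\le Ch^b$. H\"older's inequality gives
$$
\E[G^b\I\{G>u_0\}]\le Cu_0^b\,\PP(G>u_0)^{b/(2s)}\le Ch^b .
$$
Thus $\|g^{(k)}(Y)\|_p\le Ch^{s-k}=Crh^{-k}$, and (\ref{GN}) holds again.

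Finally, Taylor's formula, H\"older's inequality, (\ref{mom}) and (\ref{GN}) give
$$
\|g(Y+W)-g(Y)\|_2\le Cr\sum_{k=1}^\ell(\|W\|_2/\mu)^k+Cr(\|W\|_2/h)^s\le Cr\|W\|_2/\mu .
$$

(C). By (\ref{good}), $V=(1+t)Y+W$, where $t\ge0$, $W$ is independent of $Y$, and $\|W\|_2^2\le C_1d^{-a}$. So the correlation $\varrho$ of $Y$ and $V$ satisfies $\varrho^{-2}\le1+C_1d^{-a}/\sigma^2$. Also $Y=bV+Y'$ with $0<b\le1$ and $Y'$ independent of $V$. Hence $\widetilde g(v)=\E g(bv+Y')$ belongs to $\mathcal G_s$. Writing $g(\sigma z)=\sum_kg_kH_k(z)$, we have $\|\widetilde g(V)\|_2^2=\sum_kg_k^2\varrho^{2k}$.

Let $c_k$ be the Hermite coefficients of $F(z)=\sigma^\ell g^{(\ell)}(\sigma z)$, so that $c_k^2=g_{k+\ell}^2(k+\ell)!/k!$. Let $J\ge1$ be an integer, and let $Z,Z'$ have correlation $1-1/J$. Then
$$
J^\ell\sum_{k\ge J+\ell}g_k^2\le\sum_{k\ge J}c_k^2\le2\sum_{k\ge1}\{1-(1-1/J)^k\}c_k^2=\E\{F(Z)-F(Z')\}^2\le2\sigma^{2s}J^{\ell-s}.
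$$
With $J=\lceil\sigma^2(4/r^2)^{1/s}\rceil$ we obtain $\sum_{k<J+\ell}g_k^2\ge r^2/2$. Therefore
$$
\|\widetilde g(V)\|_2^2\ge\frac{r^2}2\varrho^{2(J-1+\ell)}\ge\frac{r^2}2(1+C_1/\sigma^2)^{-\ell}\exp(-Cd^{-a}r^{-2/s}).
$$
This suffices if $\ell=0$ or $\sigma\ge r/2$. Otherwise $g$ is $1$-Lipschitz and $g(Y)$ has variance at most $r^2/4$. In that case $\|\widetilde g(V)\|_2^2\ge g_0^2\ge3r^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
With $X'$ an independent copy of $X$, the left side equals
$$
\mathcal Q=\E\big[\delta(X)\delta(X')\exp\{-\|X-X'\|^2/(2h^2)\}\big].
$$
By truncating the expansion of $X$ and using dominated convergence, we may assume that $X$ has finitely many nonzero eigenvalues. The kernel is then the product of the functions $\exp\{-\tau_j(z_j-z_j')^2/2\}$, with $\tau_j=\theta_j/h^2$.

We use the known spectral decomposition of this kernel (Rasmussen and Williams, 2006, Section 4.3). Consider one coordinate. Define $q\in(0,1)$ by $\tau=q/(1-q)^2$, and put $b^2=(1+q)/(1-q)$. The functions $\chi_k(z)=\sqrt b\,H_k(bz)e^{-(b^2-1)z^2/4}$ form an orthonormal basis for the $N(0,1)$ law. Mehler's formula reads
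$$
e^{-\tau(z-z')^2/2}=(1-q)\sum_{k\ge0}q^k\chi_k(z)\chi_k(z').
$$
Let $f=\sum_kf_k\chi_k$ be bounded and Lipschitz. Since $H_k'=\sqrt kH_{k-1}$ and $(b^2-1)/2=q/(1-q)$,
$$
\sum_kkf_k^2=b^{-2}\,\E\{f'(Z)+q(1-q)^{-1}Zf(Z)\}^2 .
$$
The bound $\ln(1/q)\le(1-q)/q$ gives $b^{-2}\ln(1/q)\le1/\tau$. Hence
\begin{equation}\label{oned}
\ln(1/q)\sum_kkf_k^2\le2\tau^{-1}\E f'(Z)^2+2q\,\E[Z^2f(Z)^2].
\end{equation}
Note also that $q\le-\ln(1-q)\le\ln(1+\tau)$.

Now use the tensor product basis, indexed by $\mathbf k=(k_j)$, and put $\mathcal E(\mathbf k)=\sum_jk_j\ln(1/q_j)$. Then
\begin{equation}\label{spec}
\mathcal Q\ge e^{-\Delta(h)}\sum_{\mathbf k}e^{-\mathcal E(\mathbf k)}\delta_{\mathbf k}^2 .
\end{equation}
Let $u=(r/4)^{1/s}$ and $f(x)=\inf_y\{\delta(y)+u^{s-1}\|x-y\|\}$. Then $|f|\le1$, $|f-\delta|\le r/4$, and $f$ is Lipschitz with constant $u^{s-1}\le Cr^{1-1/s}$. Summing (\ref{oned}) over the coordinates gives
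$$
\sum_{\mathbf k}\mathcal E(\mathbf k)f_{\mathbf k}^2\le Ch^2r^{2-2/s}+2\E[Qf^2],\qquad Q=\sum_jq_jZ_j^2 .
$$
We have $\E e^{Q/4}=\prod_j(1-q_j/2)^{-1/2}\le e^{\Delta(h)/2}$. Jensen's inequality, under the probability with density $f^2/\|f\|_2^2$, then gives
$$
\E[Qf^2]\le\|f\|_2^2\{2\Delta(h)+8\ln(1/\|f\|_2)\}.
$$
As $3r/4\le\|f\|_2\le5r/4$, it follows that $\sum_{\mathbf k}\mathcal E(\mathbf k)f_{\mathbf k}^2\le\Lambda r^2/16$, with $\Lambda=C\{\Delta(h)+h^2r^{-2/s}+\ln(2/r)\}$. The component of $f$ on $\{\mathcal E>\Lambda\}$ has norm at most $r/4$, so that of $\delta$ has norm at most $r/2$. By (\ref{spec}), $\mathcal Q\ge\frac34r^2e^{-\Delta(h)-\Lambda}$, which proves the lemma.
\end{proof}

\subsection{Power of one statistic: technical lemmas}

For a map $\Phi$, let $\Sigma=\E[\Phi(X)\otimes\Phi(X)]$, $b=\E[U\Phi(X)]$ and $\df(\lambda)=\tr[\Sigma(\Sigma+\lambda)^{-1}]$. With $f_v=\langle\Phi(X),v\rangle$, define
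\begin{equation}\label{signal}
S(\lambda)=\langle b,(\Sigma+\lambda)^{-1}b\rangle=\sup_{v\ne0}\frac{(\E[Uf_v])^2}{\|f_v\|_2^2+\lambda\|v\|^2}.
\end{equation}
In particular,
\begin{equation}\label{sig2}
\|\delta-f_v\|_2\le\|\delta\|_2/2\ \text{ and }\ \lambda\|v\|^2\le\|\delta\|_2^2\quad\Longrightarrow\quad S(\lambda)\ge\|\delta\|_2^2/13 .
\end{equation}
If $\Phi(X)$ is a function of $V$, the same holds with $\E(U\mid V)$ in place of $\delta$.

For large $n$, all the maps in Section \ref{sec3} satisfy $\|\Phi\|^2\le\ln^5n$. We use Theorem 3.1 of Rudelson and Vershynin (2007). It states that if $y_1,\dots,y_m$ are independent copies of a random vector $y$ with $\|y\|\le B$ and $\|\E\,y\otimes y\|_{\rm op}\le1$, then
$$
\E\Big\|\frac1m\sum_iy_i\otimes y_i-\E\,y\otimes y\Big\|_{\rm op}\le CB\sqrt{\frac{\ln m}m}
$$
whenever the right side is less than one. The constant is absolute, so the bound extends to separable Hilbert spaces by finite-dimensional approximation. Apply it to $y=(\Sigma+\eta)^{-1/2}\Phi(X)$, with $B^2=n/\ln^2n$. With probability tending to one, uniformly in $\Phi$ and in the law of $X$,
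\begin{equation}\label{sand}
\tfrac12(\Sigma+\lambda)\preceq\widehat\Sigma+\lambda\preceq\tfrac32(\Sigma+\lambda)\qquad\text{for all }\lambda\ge\eta .
\end{equation}

\begin{lem}\label{power}
Let D-(a) hold, $\|\Phi\|^2\le\ln^5n$, $x\ge1$ and $\eps\in(0,1)$. Let $\lambda$ and $D_0$ be numbers such that $\widehat\lambda\le\lambda$ and $\df(\widehat\lambda)\le D_0$ with probability at least $1-\eps/8$. There are $C_\eps$ and $n_\eps$, depending only on $\eps$, such that for $n\ge n_\eps$,
$$
nS(\lambda)\ge C_\eps(\sqrt{D_0x}+x)\quad\Longrightarrow\quad\PP\{T^2(\Phi,\widehat\lambda)\ge8x\}\ge1-\eps/2 .
$$
\end{lem}

\begin{proof}
Condition on a first block for which (\ref{sand}) and the two bounds on $\widehat\lambda$ hold. For large $n$ this excludes probability at most $\eps/4$. Put $R=(\widehat\Sigma+\widehat\lambda)^{-1}$ and $S_R=\langle b,Rb\rangle$. By (\ref{sand}),
$$
S_R\ge\tfrac23S(\lambda),\qquad R\Sigma R\preceq2R,\qquad\tr(R\Sigma R\Sigma)\le4D_0 .
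$$
The vector $\widehat b$ has mean $b$ and covariance at most $\Sigma/m$. So $\langle b,R\widehat b\rangle$ has mean $S_R$ and variance at most $2S_R/m$. For $i\in I_3$ we also get $\E w_i^2=\E\langle\widehat b,R\Sigma R\widehat b\rangle\le2S_R+4D_0/m$.

Conditioning further on the second block shows that the numerator of (\ref{stat}) has mean $mS_R$ and variance at most $4mS_R+4D_0$. The squared denominator has mean at most $4mS_R+8D_0$. If $C_\eps$ is large, the inequalities of Chebyshev and Markov give, outside a further event of probability $\eps/4$,
$$
T^2\ge\frac{\eps(mS_R)^2}{128(mS_R+2D_0)}\ge8x. \qedhere
$$
\end{proof}

For a map built from $\varphi_{D,l}$, the lemma applies with $\lambda=\eta$ and $D_0=7(l+1)D$.

\begin{lem}\label{approx}
Let $g\in\mathcal G_s$ and $D\ge1$. There is a function $f=\langle\varphi_{D,\ell},v\rangle$ with
\begin{equation}\label{point}
|g(t)-f(t)|\le\min\{1,\,6(1+t^2)/D\}^s\qquad\text{for all }t,
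\end{equation}
and $\|v\|^2\le CD$. If $s\ge1/4$, then also $\|v\|^2\le C\sqrt D\ln(2D)$. Moreover, there is $f_0=\langle\varphi_{2,\ell},v_0\rangle$ with $\|v_0\|\le C$ and $|g(t)-f_0(t)|\le|t|^s$ for all $t$.
\end{lem}

\begin{proof}
On each minimal interval $I$ of $\mathcal D_D$, let $f$ be the Taylor polynomial of $g$ of degree $\ell$ at $t_I$. There the error is at most $|I|^s$, and $|I|\le\min\{1,2(1+\lfloor t\rfloor^2)/D\}$. At all other points $1+\lfloor t\rfloor^2>D$, and we set $f=0$. Since $1+\lfloor t\rfloor^2\le3(1+t^2)$, (\ref{point}) follows.

Write each constant term $g(t_I)$ as a telescoping sum over the ancestors of $I$. Then every coefficient attached to an interval $J\in\mathcal D_D$ is at most $|J|^{\min(s,1)}$ in absolute value. This gives $\|v\|^2\le CD$. For $s\ge1/4$ it gives
$$
\|v\|^2\le C\sum_{J\in\mathcal D_D}|J|^{1/2}\le C\sum_{j\in\mathbb Z:\,1+j^2\le D}\{D/(1+j^2)\}^{1/2}\le C\sqrt D\ln(2D).
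$$
For $f_0$, take the Taylor polynomial at zero on $[-1,1)$, and zero elsewhere.
\end{proof}

Let $Y=\langle X,\gamma\rangle$ with $\|\gamma\|=1$, and let $V\in\mathcal L$. Separate the cases $|V-Y|\le1$ and $|V-Y|>1$ in (\ref{point}) to get $|g(V)-f(V)|\le\{18(1+Y^2)/D\}^s+|V-Y|^s$. Under D-(b), with D-(c) if $s>1$, this yields
\begin{equation}\label{l2app}
\|g(V)-f(V)\|_2\le C\big(D^{-s}+\|V-Y\|_2^s\big).
\end{equation}

\subsection{Level and power: proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{level}]
We use the method of mixtures of de la Pe\~na, Klass and Lai (2004). Consider one statistic (\ref{stat}), and condition on everything except the responses in $I_3$. These are independent and centered, with variances at most one. Unless all weights vanish, we may assume $\sum_{I_3}w_i^2=1$. Write $L$ and $B$ for the numerator and the denominator. Then $B^2\ge1$ and $\E B^2\le2$.

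The inequality $e^{y-y^2/2}\le1+y+y^2/2$, valid for all real $y$, gives $\E\exp(tL-t^2B^2/2)\le1$ for every $t$. Integrate over $t\sim N(0,1)$ and use $1+B^2\le2B^2$. This gives $\E[(1+B^2)^{-1/2}e^{T^2/4}]\le1$. By the Cauchy--Schwarz inequality,
$$
\E e^{T^2/8}\le\{\E(1+B^2)^{1/2}\}^{1/2}\le2 .
$$
So $\PP(T^2\ge8x)\le2e^{-x}$. The rejection probability is at most $2e^{-x_0}+\sum_{k\ge1}2M_ne^{-x_k}=\alpha$.
\end{proof}

The following argument will be used several times. Given $\gamma$ and $d$, let
$$
k(d)=\lceil e^{C_1d}\ln(2/\eps)\rceil .
$$
By Lemma \ref{lemA}-(A), with probability at least $1-\eps/2$ one of the first $k(d)$ directions satisfies (\ref{good}). Its penalty is at most $C(d+\ln\ln n)$. The directions are independent of the sample, so we may condition on them and apply Lemma \ref{power} to that direction.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\delta=g(Y)$, $\sigma=\|Y\|_2$, $r=\|\delta\|_2\in[K\rho_n,1]$ and $h=r^{1/s}$, with $K\ge1$. Recall that $n\rho_n^2=\rho_n^{-\nu}$, and note that $2/(a\bar s)\le\nu$ and $r^{1/\bar s}\le h$. We distinguish three cases. The constant $c_1\in(0,1)$ is chosen small enough for the two applications of (\ref{mom}) in Cases 2 and 3.

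\emph{Case 1: $s\le1$, or $s>1$ and $\sigma>c_1h$.} Take powers of two $d\asymp h^{-2/a}$ and $D\asymp h^{-1}$, with large enough constants. If $V$ satisfies (\ref{good}), Lemma \ref{lemA}-(B) and (\ref{l2app}) give $\|\delta-f(V)\|_2\le r/2$. By Lemma \ref{approx},
$$
\eta\|v\|^2\le Cn^{-1}\rho_n^{-1/(2s)}\ln^8n\le C\rho_n^{2+1/(as)}\ln^8n=o(\rho_n^2).
$$
We have $D\le C\rho_n^{-1/s}=o(n)$, because $s(2+\nu)\ge2s+1/2+1/a>1$. The penalty satisfies $x\le C\rho_n^{-2/(as)}$. Hence $\sqrt{Dx}+x\le C\rho_n^{-\nu}$.

\emph{Case 2: $s>1$ and $c_1r^{1/\bar s}<\sigma\le c_1h$.} Take $D=2$ and a power of two $d\asymp\sigma^{-2/a}$, with a large enough constant. If $V$ satisfies (\ref{good}), then $\|V\|_2\le2\sigma$, and Lemma \ref{lemA}-(B) gives $\|\delta-g(V)\|_2\le r/4$. By Lemma \ref{approx} and (\ref{mom}), $\|g(V)-f_0(V)\|_2\le C\sigma^s\le r/4$. Also $\eta\|v_0\|^2=o(\rho_n^2)$ and $x\le C\rho_n^{-2/(a\bar s)}$. Again $\sqrt{Dx}+x\le C\rho_n^{-\nu}$.

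In both cases $d\le C(K\rho_n)^{-2/(a\bar s)}$. So $d\le n$ and $k(d)\le N$ when $K$ and $n$ are large. By (\ref{sig2}), $nS(\eta)\ge K^2\rho_n^{-\nu}/13$. For large $K$, Lemma \ref{power} shows that the power is at least $1-\eps$.

\emph{Case 3: $s>1$ and $\sigma\le c_1r^{1/\bar s}$.} We use $T_0$ and $v=(g(0),g'(0)\gamma)$, for which $\|v\|^2\le2$. By (\ref{mom}),
$$
\|\delta-g(0)-g'(0)Y\|_2\le C\sigma^{\bar s}\le r/4 .
$$
Minkowski's inequality and (\ref{mom}) give $(\E\|X\|^q)^{2/q}\le\sum_j\|\langle X,\phi_j\rangle\|_q^2\le Cq^2$. Taking $q=\ln n$, we get $\PP(\|X\|>\ln^2n)\le n^{-2}$ for large $n$. Thus $\|\delta-f_v\|_2\le r/2$.

It remains to locate $\widehat\lambda_0$. For fixed $\lambda\ge\eta$, the quantity $\tr[\widehat\Sigma(\Sigma+\lambda)^{-1}]$ is an average of $m$ independent variables with values in $[0,n/\ln^2n]$ and mean $\df(\lambda)$. Its variance is at most $C\df(\lambda)/\ln^2n$. Together with (\ref{sand}), this shows that, with probability tending to one uniformly,
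\begin{equation}\label{dfhat}
\tfrac12\df(\lambda)-1\le\tr[\widehat\Sigma(\widehat\Sigma+\lambda)^{-1}]\le3\df(\lambda)+1 .
\end{equation}
For $\lambda\le1$ we have $\df(\lambda)\le1+\sum_j\theta_j/(\theta_j+\lambda)\le C\lambda^{-1/a}$. Let $\lambda_*=n^{-2a/(2a+1)}$, so that $\lambda_*^{-1/a}=n^2\lambda_*^2$ and $\lambda_*\le\rho_n^2$. The upper bound in (\ref{dfhat}), at a large multiple of $\lambda_*$, gives $\widehat\lambda_0\le C\lambda_*$.

Next, let $\lambda_1$ solve $\df(\lambda_1)=4n^2\lambda_1^2$. Then $\widehat\lambda_0\ge\lambda_1$. This is obvious if $\lambda_1\le\eta$, and otherwise it follows from the lower bound in (\ref{dfhat}) at $\lambda_1$. Hence $\df(\widehat\lambda_0)\le4n^2\widehat\lambda_0^2\le Cn^2\rho_n^4$. For large $K$, (\ref{sig2}) and Lemma \ref{power} apply with $\lambda=C\rho_n^2$, $D_0=Cn^2\rho_n^4$ and $x=x_0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omni}]
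A finite signed measure on $L^2[0,1]$ is determined by its characteristic functional. So there are a unit vector $\gamma$ and a sinusoid $g\in\mathcal G_1$ with $\E[\delta_0(X)g(\langle X,\gamma\rangle)]>0$. Fix $d$ and $D$ large. By Lemma \ref{lemA}-(B) and (\ref{l2app}), $\E[\delta_0(X)f(V)]$ is bounded below by a positive constant for all $V$ satisfying (\ref{good}). By (\ref{signal}), $S(\eta)$ is at least a constant multiple of $r_n^2$. The number $k(d)$ is fixed and the penalty is $O(\ln\ln n)$. Lemma \ref{power} now gives limiting power at least $1-\eps$, for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trade}-(a)]
Let $s_1=\min(s,1)$ and $\kappa=s_1/\{16as(1+\ell)\}\le1/16$. Let $d$ be the largest power of two with $k(d)\le N$. If $N_0$ is large, then $d\ge1$ and $d\asymp\ln N$. For $V$ satisfying (\ref{good}) and $r=\|\delta\|_2\ge K\rho_{n,N}$, Lemma \ref{lemA}-(C) gives
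$$
\|\widetilde g(V)\|_2^2\ge c\,n^{-s_1/16}(\ln n)^{-s(1+\ell)}\exp(-CK^{-2/s}\ln n)\ge n^{-s_1/4}
$$
for large $K$ and $n$. Apply Lemma \ref{approx} to $\widetilde g$ with $D\asymp n^{1/4}$. As $V$ is Gaussian with bounded variance, the $L^2$ error is $O(n^{-s/4})$. Also $\eta\|v\|^2=O(n^{-3/4}\ln^7n)$. Since $\E(U\mid V)=\widetilde g(V)$, (\ref{sig2}) gives $nS(\eta)\ge n^{3/4}/13$. On the other hand, $\sqrt{Dx}+x=O(n^{1/4})$. The result follows from Lemma \ref{power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}-(a)]
Take $h=(c_0\ln n)^{-a/2}$. For $r=\|\delta\|_2\ge K\bar\rho_n$,
$$
\Delta(h)+h^2r^{-2/s}+\ln(2/r)\le\{Cc_0+c_0^{-a}K^{-2/s}+o(1)\}\ln n .
$$
Choose $c_0$ small and then $K$ large, so that the bound in Lemma \ref{lemB} exceeds $3n^{-1/4}$. Let $V=\langle X,\xi\rangle$. Since $|\delta|\le1$, we have $|\E[\delta e^{iV/h}]|\ge n^{-1/8}$ with $\PP_\xi$-probability at least $2n^{-1/4}$. The variable $\|V\|_2^2$ is distributed as $\sum_j\theta_j\xi_j^2$ and has an exponential moment. So it exceeds $\ln^2n$ with probability less than $n^{-1/4}$.

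Consequently, with probability tending to one, one of the first $n$ directions satisfies both $|\E[\delta e^{iV/h}]|\ge n^{-1/8}$ and $\|V\|_2\le\ln n$. For a suitable phase $t_0$, the function $g(t)=h\cos(t/h+t_0)$ belongs to $\mathcal G_1$ and satisfies $\E[Ug(V)]\ge hn^{-1/8}$. Lemma \ref{approx}, with $D\asymp n^{1/4}$, approximates $g(V)$ with $L^2$ error $O(n^{-1/4}\ln^2n)$. By (\ref{signal}), $nS(\eta)\ge ch^2n^{3/4}$. The penalty is $O(\ln n)$, so Lemma \ref{power} applies.
\end{proof}

\subsection{Optimality: proofs of the lower bounds}

We use the second moment method; see Ingster and Suslina (2003). Write $(\delta,\delta')=\E[\delta(X)\delta'(X)]$. The likelihood ratio of a sample from $P_\delta$ with respect to $P_0$ is $\prod_i\{1+U_i\delta(X_i)\}$. Let $\delta,\delta'$ be independent draws from a prior, and write $\mathbf E$ for expectation over them. The averaged likelihood ratio has second moment $\mathbf E\{1+(\delta,\delta')\}^n$. So the average power of a level $\alpha$ test is at most
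\begin{equation}\label{chi}
\alpha+\big\{\mathbf Ee^{n(\delta,\delta')}-1\big\}^{1/2}.
\end{equation}
If $\zeta,\zeta'$ are independent vectors of random signs and $\|B\|_{\rm op}\le1/2$, then
\begin{equation}\label{bil}
\mathbf E\exp(\zeta^\top B\zeta')\le\det(I-B^\top B)^{-1/2}\le\exp(\|B\|_F^2),
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. The first inequality follows by replacing each sign with a standard normal variable, using $\cosh t\le e^{t^2/2}$.

Below, $Z=(Z_1,\dots,Z_d)$. For a unit vector $u\in\R^d$, we have $u\cdot Z=\omega_u\langle X,\gamma_u\rangle$ with $\|\gamma_u\|=1$ and $\omega_u\le A^{1/2}d^{a/2}$. Hence, if $F$ is a fixed smooth function that is bounded together with all its derivatives, and $c$ is small,
\begin{equation}\label{scale}
c(\omega d^{a/2})^{-s}F(\omega\,u\cdot Z)\in\mathcal I_s\qquad\text{for all }\omega\ge d^{-a/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
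We construct one prior for each term in $\nu$. Each prior has an amplitude constant $c$. By (\ref{chi}), it suffices to bound $\mathbf Ee^{n(\delta,\delta')}$ by a quantity that tends to one as $c\to0$, uniformly in $n$. In the first two constructions, $u$ and $u'$ are independent and uniform on $\{\pm d^{-1/2}\}^d$. Then $t=u\cdot u'$ is symmetric and $\mathbf Ee^{yt}\le e^{y^2/(2d)}$ for all $y$.

\emph{The term $2/(as)$.} Let $d=\lceil n^{1/(1+as)}\rceil$, $b=cd^{-as/2}$ and $\delta_u=b\{\cos(u\cdot Z)-e^{-1/2}\}$. By (\ref{scale}), $\delta_u\in\mathcal I_s$. We have
$$
(\delta_u,\delta_{u'})=b^2e^{-1}(\cosh t-1)\le b^2t^2 .
$$
In particular $\|\delta_u\|_2\asymp cn^{-as/(2as+2)}$. Since $nb^2\le c^2d$, we obtain $\mathbf Ee^{n(\delta_u,\delta_{u'})}\le(1-2c^2)^{-1/2}$.

\emph{The term $1/a$.} Let $d=\lceil n^{2/(2a+1)}\rceil$, $\omega=d^{-a/2}$ and $\delta_u=c\sin(\omega\,u\cdot Z)\in\mathcal I_s$. Then
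$$
(\delta_u,\delta_{u'})=c^2e^{-\omega^2}\sinh(\omega^2t),
$$
so $\|\delta_u\|_2\asymp cn^{-a/(2a+1)}$. The inner product is odd in $t$ and at most $c^2\omega^2|t|$ in absolute value. Since $n^2\omega^4\le d$, we obtain $\mathbf Ee^{n(\delta_u,\delta_{u'})}\le\mathbf E\cosh(nc^2\omega^2t)\le e^{c^4/2}$.

\emph{The term $1/(2s)+1/(as)$.} This term is at most $2/(as)$ when $a\le2$, so assume $a>2$. Put
$$
D=\lceil n^{1/(2s+1/2+1/a)}\rceil,\qquad d=\lceil D^{2/a}\rceil\le D,\qquad b=cD^{-s}.
$$
Then $nb^2\le c^2\sqrt{Dd}$. Fix a nonzero smooth function $\psi$ with compact support in $(0,1)$, $|\psi|\le1$ and $\int\psi=0$. With independent random signs $\epsilon_j$ and $\zeta_k$, let
$$
\gamma=\frac1{\sqrt2}\Big(\phi_1+\frac1{\sqrt d}\sum_{j=1}^d\epsilon_j\phi_{j+1}\Big),\qquad Y=\langle X,\gamma\rangle,\qquad\delta=b\sum_{k=0}^{D-1}\zeta_k\psi(DY-k).
$$
For small $c$, $\delta\in\mathcal I_s$. The variance of $Y$ does not depend on the signs and lies in $[\theta_1/2,\theta_1]$. So $\|\delta\|_2\asymp b\asymp cn^{-2as/(4as+a+2)}$.

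For two independent draws, $(\delta,\delta')=b^2\zeta^\top G\zeta'$, where $G_{kl}=\E[\psi(DY-k)\psi(DY'-l)]$. The bumps have disjoint supports, and $Y$ and $Y'$ have bounded densities. So all absolute row and column sums of $G$ are at most $C/D$. Hence $\|G\|_{\rm op}\le C/D$ and $\sum_{k,l}|G_{kl}|\le C$.

The variables $Y$ and $Y'$ have equal variances and nonnegative correlation. Therefore
$$
\tau^2:=\operatorname{Var}(Y'\mid Y)\ge\tfrac12\E(Y-Y')^2=\frac1d\sum_{j:\,\epsilon_j\ne\epsilon_j'}\theta_{j+1}.
$$
If $\tau>0$, the conditional density of $Y'$ has derivative bounded by $\tau^{-2}$. Since $\int\psi=0$, it follows that $|\E[\psi(DY'-l)\mid Y]|\le\min\{1,(D\tau)^{-2}\}$. This bound is trivial if $\tau=0$. Thus
$$
\|G\|_F^2\le C\max_{k,l}|G_{kl}|\le CD^{-1}\min\{1,(D\tau)^{-2}\}.
$$
Let $J$ be the smallest $j\in\{1,\dots,d\}$ such that $\epsilon$ and $\epsilon'$ differ in at least $j/4$ of their first $j$ coordinates. Set $J=d$ if there is no such $j$. By Hoeffding's inequality, $J>j$ has probability at most $e^{-j/8}$. When such a $j$ exists,
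$$
(D\tau)^2\ge C^{-1}d^a\,d^{-1}J^{1-a}\ge C^{-1}d/J,
$$
because $a>2$. In all cases, therefore, $\|G\|_F^2\le CJ/(Dd)$.

The matrix $B=nb^2G$ satisfies $\|B\|_{\rm op}\le Cc^2$ and $\|B\|_F^2\le Cc^4J$. Apply (\ref{bil}) given $\epsilon,\epsilon'$ to get $\mathbf Ee^{n(\delta,\delta')}\le\mathbf Ee^{Cc^4J}$. By the tail bound for $J$, this tends to one as $c\to0$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trade}-(b)]
Let $d=\lceil8\ln(4N/\eps)\rceil$ and $\omega^2=6\ln n$. Let $u$ be uniform on $\{\pm d^{-1/2}\}^d$, and put
$$
\delta_u=b\cos(\omega\,u\cdot Z),\qquad b=c(\omega d^{a/2})^{-s}\asymp\rho_{n,N}.
$$
By (\ref{scale}), $\delta_u\in\mathcal I_s$. Also $\|\delta_u\|_2^2\ge b^2/2$.

Condition on the directions. By Hoeffding's inequality, the correlation between $V_k$ and $u\cdot Z$ exceeds $1/2$ in absolute value with probability at most $2e^{-d/8}\le\eps/(2N)$. (If $V_k=0$, take the correlation to be zero.) Outside an event of probability $\eps/2$, the conditional variance of $u\cdot Z$ given $V_k$ is thus at least $3/4$ for every $k$. In that case
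$$
|\E(\delta_u\mid V_k)|\le e^{-3\omega^2/8}\le n^{-2}.
$$
The likelihood ratio of the $k$-th bivariate sample is then at most $(1+n^{-2})^n\le e^{1/n}$. So the expectation of each $F_k$ under $P_{\delta_u}$ is at most $e^{1/n}$ times its expectation under $P_0$. By Markov's inequality, the power averaged over $u$ and the directions is at most $e^{1/n}\alpha+\eps/2$. For large $n$ this is at most $\alpha+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}-(b)]
Let $d=\lceil24\ln n\rceil$. Let $\mathcal C$ be maximal among the multiplicative subgroups of $\{\pm1\}^d$ with minimum Hamming distance at least $d/4$. By maximality, every point of the cube is at distance less than $d/4$ from $\mathcal C$. Hoeffding's inequality gives the Gilbert--Varshamov bound $M:=|\mathcal C|\ge e^{d/8}\ge n^3$. Distinct elements satisfy $u\cdot u'\le d/2$. Define
$$
\pi_u(z)=\frac{e^{4u\cdot z}}{\sum_{u'\in\mathcal C}e^{4u'\cdot z}},\qquad\bar u(z)=\sum_{u\in\mathcal C}\pi_u(z)u,
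$$
so that $\nabla\pi_u=4\pi_u(u-\bar u)$. Gaussian integration by parts, used as in spin glass theory (Talagrand, 2003), gives
$$
d\ge\E[\bar u(Z)\cdot Z]=4\E\{d-\|\bar u(Z)\|^2\}\ge2d\Big\{1-\E\sum_u\pi_u^2(Z)\Big\}.
$$
Thus the matrix $G_{uu'}=\E[\pi_u(Z)\pi_{u'}(Z)]$ has trace at least $1/2$. Its entries are nonnegative. Sign changes by elements of $\mathcal C$ preserve the law of $Z$ and permute the $\pi_u$ transitively, so every row sums to $1/M$. Hence $\|G\|_{\rm op}\le1/M$ and $\|G\|_F^2\le1/M$.

For independent random signs $\zeta_u$, let $F_\zeta=\sum_u\zeta_u\pi_u$. Then $|F_\zeta|\le1$ and $\|\nabla F_\zeta\|\le8\sqrt d$. As a function of the curve, $F_\zeta(Z)$ is Lipschitz with constant at most $8A^{1/2}d^{(a+1)/2}$. Therefore $\delta_\zeta=bF_\zeta(Z)$ belongs to $\mathcal H_s$ for $b=cd^{-s(a+1)/2}\asymp\bar\rho_n$ and small $c$.

By (\ref{bil}), $\mathbf Ee^{n(\delta_\zeta,\delta_{\zeta'})}\le e^{n^2/M}\to1$. So the average power is at most $\alpha+o(1)$. Finally, $\|F_\zeta(Z)\|_2^2=\zeta^\top G\zeta$ has mean at least $1/2$ and variance at most $2/M$. Hence $\|\delta_\zeta\|_2\ge b/2$ with prior probability tending to one, and the result follows.
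\end{proof}

\bigskip
\begin{center}{\small REFERENCES}\end{center}
{\footnotesize
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item \textsc{Adcock, B., Maier, G., and Parhi, R.} (2025). Towards sharp minimax risk bounds for operator learning. arXiv:2512.17805.

\item \textsc{Baraud, Y., Huet, S., and Laurent, B.} (2003). Adaptive tests of linear hypotheses by model selection. \textsl{Annals of Statistics} \textbf{31}, 225--251.

\item \textsc{Bierens, H.J.} (1990). A consistent conditional moment test of functional form. \textsl{Econometrica} \textbf{58}, 1443--1458.

\item \textsc{Bruna, J., Regev, O., Song, M.J., and Tang, Y.} (2021). Continuous LWE. \textsl{Proceedings of STOC 2021}. arXiv:2005.09595.

\item \textsc{Chen, D., Hall, P., and M\"uller, H.G.} (2011). Single and multiple index functional regression models with nonparametric link. \textsl{Annals of Statistics} \textbf{39}, 1720--1747.

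\item \textsc{Cuesta-Albertos, J.A., Garc\'ia-Portugu\'es, E., Febrero-Bande, M., and Gonz\'alez-Manteiga, W.} (2019). Goodness-of-fit tests for the functional linear model based on randomly projected empirical processes. \textsl{Annals of Statistics} \textbf{47}, 439--467.

\item \textsc{de la Pe\~na, V.H., Klass, M.J., and Lai, T.L.} (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \textsl{Annals of Probability} \textbf{32}, 1902--1933.

\item \textsc{Delsol, L., Ferraty, F., and Vieu, P.} (2011). Structural test in regression on functional variables. \textsl{Journal of Multivariate Analysis} \textbf{102}, 422--447.

\item \textsc{Garc\'ia-Portugu\'es, E., Gonz\'alez-Manteiga, W., and Febrero-Bande, M.} (2014). A goodness-of-fit test for the functional linear model with scalar response. \textsl{Journal of Computational and Graphical Statistics} \textbf{23}, 761--778.

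\item \textsc{Hagrass, O., Sriperumbudur, B.K., and Li, B.} (2024). Spectral regularized kernel two-sample tests. \textsl{Annals of Statistics} \textbf{52}, 1076--1101.

\item \textsc{Hilgert, N., Mas, A., and Verzelen, N.} (2013). Minimax adaptive tests for the functional linear model. \textsl{Annals of Statistics} \textbf{41}, 838--869.

\item \textsc{Ingster, Yu.I., and Sapatinas, T.} (2009). Minimax goodness-of-fit testing in multivariate nonparametric regression. \textsl{Mathematical Methods of Statistics} \textbf{18}, 241--269.

\item \textsc{Ingster, Yu.I., and Suslina, I.A.} (2003). \textsl{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, New York.

\item \textsc{Kim, I., and Ramdas, A.} (2024). Dimension-agnostic inference using cross U-statistics. \textsl{Bernoulli} \textbf{30}, 683--711.

\item \textsc{Kuelbs, J., and Li, W.V.} (1993). Metric entropy and the small ball problem for Gaussian measures. \textsl{Journal of Functional Analysis} \textbf{116}, 133--157.

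\item \textsc{Lavergne, P., and Patilea, V.} (2008). Breaking the curse of dimensionality in nonparametric testing. \textsl{Journal of Econometrics} \textbf{143}, 103--122.

\item \textsc{Lee, C.E., Zhang, X., and Shao, X.} (2020). Testing conditional mean independence for functional data. \textsl{Biometrika} \textbf{107}, 331--346.

\item \textsc{Liu, Y.} (2026). Sharp minimax rates for learning Lipschitz operators under product measures. arXiv:2612.00555.

\item \textsc{Lundborg, A.R., Kim, I., Shah, R.D., and Samworth, R.J.} (2024). The projected covariance measure for assumption-lean variable significance testing. \textsl{Annals of Statistics} \textbf{52}, 2851--2878.

\item \textsc{Mas, A.} (2012). Lower bound in regression for functional data by representation of small ball probabilities. \textsl{Electronic Journal of Statistics} \textbf{6}, 1745--1778.

\item \textsc{Meister, A.} (2016). Optimal classification and nonparametric regression for functional data. \textsl{Bernoulli} \textbf{22}, 1729--1744.

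\item \textsc{Patilea, V., and S\'anchez-Sellero, C.} (2020). Testing for lack-of-fit in functional regression models against general alternatives. \textsl{Journal of Statistical Planning and Inference} \textbf{209}, 229--251.

\item \textsc{Patilea, V., S\'anchez-Sellero, C., and Saumard, M.} (2012). Projection-based nonparametric goodness-of-fit testing with functional covariates. arXiv:1205.5578.

\item \textsc{Rasmussen, C.E., and Williams, C.K.I.} (2006). \textsl{Gaussian Processes for Machine Learning}. MIT Press.

\item \textsc{Rudelson, M., and Vershynin, R.} (2007). Sampling from large matrices: an approach through geometric functional analysis. \textsl{Journal of the ACM} \textbf{54}, Article 21.

\item \textsc{Sang, S., Lin, S.-B., and Zhu, X.} (2026). Spectral regularization for regression specification testing. arXiv:2611.41238.

\item \textsc{Shi, E., Liu, Y., Sun, K., Li, L., and Kong, L.} (2022). An adaptive model checking test for functional linear model. arXiv:2204.01831.

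\item \textsc{Song, M.J., Zadik, I., and Bruna, J.} (2021). On the cryptographic hardness of learning single periodic neurons. \textsl{Advances in Neural Information Processing Systems} \textbf{34}.

\item \textsc{Talagrand, M.} (2003). \textsl{Spin Glasses: A Challenge for Mathematicians}. Springer, Berlin.

\end{list}}

\end{document}
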